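\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\large\bf Wiener sausages with Brownian drift,\\
survival among moving traps and the critical drift}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A particle is placed in a Poisson system of independent Brownian balls.
If it stays at rest, its survival probability is given by the expected
volume of the Wiener sausage. We determine the second term of the large
time asymptotics when the particle also diffuses. In dimensions three and
four it is the classical term, with the capacity replaced by the derivative
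of the decay rate in the density of the balls, wherever this derivative
exists. We then add a drift. In dimensions four and higher every drift
makes the surviving particle ballistic. In dimension three, for all but
finitely many densities, there is a positive critical drift, below which
the displacement at time $t$ is of exact order $\sqrt t$.
\end{abstract}

\section{Introduction}

Let $U\subset\R^d$ be the closed ball of radius $r$ about the origin, and
write $|U|+L(t)$ for the expected volume swept by $U$ along a standard
Brownian path up to time $t$. For $d\geqq3$ the work of Spitzer \cite{Sp},
Getoor \cite{Ge} and Le~Gall \cite{LG} gives
\begin{equation}\label{1.1}
L(t)-c_0t\sim
\begin{cases}
4(2\pi)^{-3/2}c_0^2\sqrt t&\text{if $d=3$,}\\
(2\pi)^{-2}c_0^2\log t&\text{if $d=4$,}\\
\text{a constant}&\text{if $d\geqq5$,}
\end{cases}
\end{equation}
where $c_0$ is the capacity of $U$, equal to $2\pi r$ for $d=3$.
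Hamana and Matsumoto \cite{HM} expressed $L(t)$ in even dimensions through
the zeros of Macdonald functions and obtained further terms. They later
treated a constant drift \cite{HM2}.

One reason for studying $L(t)$ is the trapping reaction. Let balls of
radius $r$ start from a Poisson process of intensity $\rho$ and follow
independent Brownian motions. A particle at rest avoids them all up to
time $t$ with probability $\exp\{-\rho(|U|+L(t))\}$. In the reaction,
however, the particle is itself a Brownian motion $X$, with variance
$\kappa>0$ per unit time. Its survival probability $Z_t$ is then an
exponential moment of the expected volume of a sausage with the random
drift $X$. The Smoluchowski approximation replaces $L(t)$ by
$L((1+\kappa)t)$, but this neglects the correlations that $X$ creates
between the traps (cf.\ \cite{SZA}).

The order of $\log Z_t$ goes back to Bramson and Lebowitz \cite{BL}.
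For $d\leqq2$ its leading term does not depend on $\kappa$; see
\cite{BB,DGRS,PSSS}. For $d\geqq3$ there is a positive exponential rate
$\chi(\rho)$, as shown on the lattice in \cite{DGRS}. The surviving path
is subdiffusive for $d=1$ \cite{ADS1,Oz}, and satisfies an invariance
principle on $\mathbb Z^d$ for $d\geqq6$ and weak killing \cite{ADS3}.
A survey is given in \cite{ADS2}. We know of no earlier determination of
the correction to the exponential rate in dimension three or four.

Our first result is that \eqref{1.1} holds for the diffusing particle
after one renormalization. The function $\chi$ is concave, hence
differentiable outside a countable set. At each point of
differentiability we prove
\begin{equation}\label{1.2}
-\log Z_t-\chi(\rho)t\sim
\begin{cases}
4(2\pi)^{-3/2}\rho\,\chi'(\rho)^2\sqrt t&\text{if $d=3$,}\\
(2\pi)^{-2}\rho\,\chi'(\rho)^2\log t&\text{if $d=4$,}\\
\text{a constant}&\text{if $d\geqq5$.}
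\end{cases}
\end{equation}
No parameter is assumed to be small. At the other densities we obtain
bounds in terms of the one-sided derivatives. For $d=3$ the coefficient
in \eqref{1.2} differs from the Smoluchowski value even as $\rho\to0$.

Our second result concerns a particle with a constant drift. Among
immobile traps, the surviving particle is ballistic only above a positive
critical drift, in every dimension (see \cite[Chapter 5]{Sz}). For moving
traps we show that the answer depends on the dimension. The critical
drift is positive for $d\leqq2$ and zero for $d\geqq4$. In the delicate
case $d=3$ it is positive for all but finitely many $\rho$, and for all
$\rho$ if $\kappa$ is small. Every non-zero subcritical drift then moves
the particle a distance of exact order $\sqrt t$.

The proofs cut the path in two and estimate the intersection of the two
sausages, using first and last hitting times as in the theory behind
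\eqref{1.1}. The required control of the path comes from reflections of
clusters of Swendsen--Wang type. Their use for random surfaces is
explained by Cohen-Alloro and Peled \cite{CP}, and a bound resembling
Theorem \ref{T3.1}(1) was proved for graph homomorphisms in \cite{BHM}.
The pair of opposite shifts in Section 6 is borrowed from proofs of the
Mermin--Wagner theorem such as \cite{Pf}.

Section 2 collects facts on sausages with drift, and Section 3 treats the
reflections. Section 4 estimates the intersection of two sausages.
We prove \eqref{1.2} in Section 5 and study the drift in Section 6.
Unless stated otherwise, $C$ denotes a positive constant depending only on
$d,r,\kappa,\rho$.

\section{Wiener sausages with drift}

Let $P_y$ be the Wiener measure with starting point $y$, put
$N=\int_{\R^d}P_y\,dy$, and let $p_u(z)=(2\pi u)^{-d/2}e^{-|z|^2/2u}$.
Under $N$ the position $y(s)$ is distributed according to Lebesgue
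measure. Given $y(s)$, the past and the future are independent Brownian
motions. The traps form a Poisson process of paths with intensity
$\rho N$.

We say that $y$ \emph{hits} a continuous path $x$ in a set $I$ of times if
$|y(s)-x(s)|\leqq r$ for some $s\in I$. The $N$-measure of this event is
\[
V_I(x)=E\Bigl|\bigcup_{s\in I}(x(s)-B(s)+U)\Bigr|,
\]
where $B$ is a standard Brownian motion. It is subadditive in $I$ and
invariant under isometries and time reversal. The points at distance
exactly $r$ from a compact set form a null set. Hence $V_{[0,s]}(x)$ is
continuous in $s$, and it is the limit of $V_F(x)$ as finite sets $F$
increase to a dense subset of $[0,s]$.

Peres and Sousi \cite{PS} proved that a drift cannot decrease the expected
volume of the sausage of a ball. Together with subadditivity and
\eqref{1.1}, this gives for $d\geqq3$ and every interval $I$
\begin{equation}\label{2.1}
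V_I(x)\geqq V_I(0)\geqq c_0|I|.
\end{equation}

For $x$ defined on $[0,t]$, let $\sigma$ and $\tau$ be the first and last
times at which $y$ hits $x$. Let $\mu^-$ and $\mu^+$ be the laws of
$(\sigma,y(\sigma))$ and $(\tau,y(\tau))$ under $N$, on the event that
there is a hit. For $0<s<t$ put
\[
\varGamma_s(x)=N(\sigma<s<\tau)=V_{[0,s]}(x)+V_{[s,t]}(x)-V_{[0,t]}(x).
\]

\begin{lemma}\label{L2.1}
On $\{\sigma<s<\tau\}$ the law of $(\sigma,y(\sigma),\tau,y(\tau))$ is
\[
p_{v-u}(z'-z)\,\mu^-(du\,dz)\,\mu^+(dv\,dz').
\]
Given these variables, $y$ is a Brownian bridge on $[\sigma,\tau]$.
The same holds if only the hits in a fixed finite union of intervals are
counted.
\end{lemma}

\begin{proof}
By the strong Markov property, $(\sigma,y(\sigma),y(s))$ has the law
$\mu^-(du\,dz)p_{s-u}(\xi-z)\,d\xi$ on $\{\sigma<s\}$, and $y$ is a bridge
on $[\sigma,s]$ given these variables. Time reversal gives the
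corresponding statement for $\tau$. The two sides are independent given
$y(s)=\xi$, so it remains to integrate in $\xi$.
\end{proof}

\begin{lemma}\label{L2.2}
Let $w\in\R^d$ and $g(s)=sw$. Then
\[
V_{[0,t]}(x+g)+V_{[0,t]}(x-g)-2V_{[0,t]}(x)
\leqq|w|^2\int_0^t\varGamma_s(x)\,ds.
\]
\end{lemma}

\begin{proof}
Let $F\subset[0,t]$ be finite. For $u<v$ in $F$, let $H_{uv}$ be the event
that $u$ and $v$ are consecutive among the times in $F$ at which $y$ hits
$x$. The indicator of a hit in $F$ equals the number of hits minus the
number of consecutive pairs. So the Cameron--Martin formula gives
\[
V_F(x\pm g)=\#F\cdot|U|-\sum_{u<v}
N\bigl[e^{\mp w\cdot(y(v)-y(u))-|w|^2(v-u)/2};H_{uv}\bigr].
\]
Here the part of the density outside $[u,v]$ has been integrated out.
Since $2-2e^{-a/2}\cosh b\leqq a$ for $a\geqq0$, the second difference of
$V_F$ is at most $|w|^2\sum(v-u)N(H_{uv})$. This is at most
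$|w|^2\int_0^t\varGamma_s\,ds$. Now let $F$ increase to a dense set.
\end{proof}

Let $X=(X^1,\dots,X^d)$ be a Brownian motion from $0$ with variance
$\kappa$ per unit time in each coordinate. Put
\[
Z_t(\lambda)=E\bigl[e^{\lambda X^1_t-\rho V_{[0,t]}(X)}\bigr],\qquad
Z_t=Z_t(0),\qquad G_t(\lambda)=Z_t(\lambda)/Z_t.
\]
Let $Q_t^\lambda$ be the probability measure with density
$e^{\lambda X^1_t-\rho V_{[0,t]}(X)}/Z_t(\lambda)$, and let $Q_t=Q_t^0$.
We use the same symbols for expectations. Thus $Q^\lambda_t$ is the law of
a particle with drift $\kappa\lambda$ in the first direction, conditioned
to survive up to time $t$. It is invariant under
$X_s\mapsto X_t-X_{t-s}$. By symmetry, $G_t$ is even and $G_t\geqq1$.

For $\theta>0$ and $|\lambda|\leqq1$ we have
\begin{equation}\label{2.2}
E\bigl[e^{\theta V_{[0,u]}(X)+\lambda X^1_u}\bigr]\leqq e^{C_\theta(1+u)},
\qquad Z_u(\lambda)\geqq e^{-C(1+u)}.
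\end{equation}
Indeed, let $\xi$ count the successive displacements of $X$ by unit
distance during $[0,1]$. Then $V_{[0,1]}(X)\leqq C(1+\xi)$, and $\xi$ has
all exponential moments. Subadditivity gives the first bound, and the
Jensen inequality gives the second.

Let $Q^\lambda_{s,s'}$ be the law of the concatenation of two independent
paths with laws $Q^\lambda_s$ and $Q^\lambda_{s'}$. For every
$\varPhi\geqq0$,
\begin{equation}\label{2.3}
Z_{s+s'}(\lambda)\,Q^\lambda_{s+s'}[\varPhi]
=Z_s(\lambda)Z_{s'}(\lambda)\,
Q^\lambda_{s,s'}\bigl[\varPhi e^{\rho\varGamma_s}\bigr].
\end{equation}
In particular $Z_t(\lambda)$ is supermultiplicative. Therefore
$\chi(\rho)=-\lim t^{-1}\log Z_t$ exists,
\[
A(t):=-\log Z_t-\chi(\rho)t\geqq0,
\]
and
\begin{equation}\label{2.4}
\varLambda(\lambda):=\lim_{t\to\infty}\frac{\log G_t(\lambda)}t
=\sup_{t>0}\frac{\log G_t(\lambda)-A(t)}t.
\end{equation}
The function $\varLambda$ is even, convex and non-negative.

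The function $\chi$ is concave. We write $c_-=\chi'(\rho+)$ and
$c_+=\chi'(\rho-)$. The Jensen inequality gives
$-\log Z_t\leqq\rho\{|U|+L((1+\kappa)t)\}$. So $\chi=0$ for $d\leqq2$.
For $d\geqq3$ the same bound and \eqref{2.1} give
\begin{equation}\label{2.5}
c_0\leqq c_-\leqq c_+\leqq(1+\kappa)c_0.
\end{equation}

\section{Reflections of the surviving path}

We write $\osc I$ for the diameter of $\{X_s:s\in I\}$. The purpose of
this section is to obtain three estimates which are uniform in $t$.

\begin{thm}\label{T3.1}
{\rm(1)} For $0\leqq u<v\leqq t$ and $\lambda\in\R$,
\[
Q_t\bigl[e^{\lambda(X^1_v-X^1_u)}\bigr]\leqq e^{\kappa\lambda^2(v-u)/2}.
\]
{\rm(2)} For each $\delta>0$ there is $q>0$ such that
$Q_t(\osc[0,u]\leqq\delta\sqrt u)\geqq q$ whenever $0<u\leqq t$.

\noindent
{\rm(3)} If $d=4$, then $\osc I/\sqrt{|I|}\to0$ in $Q_t$-probability as
$|I|\to\infty$, uniformly in $t$ and in the interval $I\subset[0,t]$.
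\end{thm}

In this section $Q_t$ also denotes the joint law of the particle and the
traps, conditioned on survival. Given $X$, the traps are then Poisson with
intensity $\rho N$ restricted to the paths that do not hit $X$.

Fix a time $b$ and translate all paths so that $X_b=0$. Let $H$ be a
hyperplane and $\vartheta$ the reflection in $H$. We \emph{fold} every
path onto one side of $H$ and denote the result by a hat. An
\emph{excursion} of a path is a maximal time interval during which it is
off $H$, and its \emph{sign} is the side on which it lies. We join an
excursion of $X$ to an excursion of a trap $y$ if
$|\hat X_s-\hat y(s)|\leqq r$ at some time $s$ common to both. The
connected components are called \emph{clusters}. They are determined by
the folded paths.

\begin{lemma}\label{L3.2}
Under $Q_t$, given the folded paths, the excursions of $X$ in one cluster
have a common sign. These signs are independent and fair for different
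clusters, except that the cluster of $b$ has a fixed sign if $0\notin H$.
\end{lemma}

\begin{proof}
Before conditioning on survival, the signs of all excursions are
independent and fair given the folded paths. The only exception is the
excursion of $X$ containing $b$, if there is one.

We always have $|\hat X_s-\hat y(s)|\leqq|\hat X_s-\vartheta\hat y(s)|$,
with equality if either point is on $H$. So survival is equivalent to two
conditions. The first is that $|\hat X_s-\vartheta\hat y(s)|>r$ for all
$s$ and all traps, and it does not involve the signs. The second is that
joined excursions have opposite signs. This forces the common sign in the
statement, and it is preserved when all signs in one cluster are reversed.
\end{proof}

Take $H=\{x^1=0\}$ and $u<b<v$, and write $u\leftrightarrow v$ if these
times lie in excursions of $X$ in the same cluster. For an odd increasing
function $f$, the lemma gives
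\begin{equation}\label{3.1}
Q_t\bigl[f(X^1_b-X^1_u)f(X^1_v-X^1_b)\bigr]
=-Q_t\bigl[|f(X^1_b-X^1_u)f(X^1_v-X^1_b)|;u\leftrightarrow v\bigr].
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3.1}]
(1) Put $Y_s=\lambda(X^1_s-X^1_u)$ and $\varphi(s)=Q_t[\cosh Y_s]$.
For a partition $(s_k)$ of $[u,v]$, the addition formula for $\cosh$ and
\eqref{3.1} give
\[
\varphi(v)-1\leqq
Q_t\Bigl[\sum_k\cosh Y_{s_k}\,\{\cosh(Y_{s_{k+1}}-Y_{s_k})-1\}\Bigr].
\]
As the mesh tends to $0$, the sum converges to
$\frac12\kappa\lambda^2\int_u^v\cosh Y_s\,ds$ in $L^1$ of the law of the
free particle. For fixed $t$ the measure $Q_t$ has a bounded density with
respect to this law. Hence
$\varphi(v)\leqq1+\frac12\kappa\lambda^2\int_u^v\varphi$. The Gronwall
inequality and symmetry prove (1). By dyadic chaining it follows that
\begin{equation}\label{3.2}
Q_t\bigl(\osc I>\xi\sqrt{|I|}\bigr)\leqq Ce^{-\xi^2/C},\qquad \xi>0.
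\end{equation}

(2) Measure lengths in units of $\sqrt u$ and fix $\varepsilon>0$.
By \eqref{3.2}, the path on $[0,u]$ stays in a fixed cube with probability
at least $1/2$. Suppose that it stays in a box
$\prod_i[-\alpha_i,\beta_i]$, $\alpha_i,\beta_i>0$, with probability at
least $q$. Divide $[0,u]$ into $n$ equal blocks. By \eqref{3.2} we can
choose $n=n(q,\varepsilon)$ so that all blocks have oscillation less than
$\varepsilon$, except with probability $q/2$.

Take $b=0$ and $H=\{x^i=\beta_i/2\}$, and fold onto the side of the
origin. With probability at least $q/2$, the folded path stays in the box
during $[0,u]$, and at most $n$ excursions of $X$ reach distance
$\varepsilon$ from $H$ during $[0,u]$. The latter holds because each such
excursion contains a block. By Lemma \ref{L3.2}, all these excursions lie
on the side of the origin with conditional probability at least $2^{-n}$.
So we may replace $\beta_i$ by $\beta_i/2+\varepsilon$ and $q$ by
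$2^{-n-1}q$. The same applies to $\alpha_i$. After a number of steps
independent of $u$ and $t$, the box lies in
$[-3\varepsilon,3\varepsilon]^d$.

(3) Let $\delta(\ell)$ be the supremum of $Q_t[(X^1_v-X^1_u)^2]/(v-u)$
over all $t$ and all $[u,v]\subset[0,t]$ with $v-u\geqq\ell$. It decreases
to a limit $\delta$. By \eqref{3.2} it suffices to prove $\delta=0$.
Suppose $\delta>0$, and take intervals $[u,v]$ of length $\ell\to\infty$
along which the ratio tends to $\delta$.

By \eqref{3.2} and the Paley--Zygmund inequality, there are $h,q,R>0$ and
$n\geqq4$, independent of $\ell$, such that the following holds with
probability at least $q$. We have $|X^1_v-X^1_u|\geqq8h\sqrt\ell$ and
$\osc[u,v]\leqq R\sqrt\ell$, and each of the $n$ equal blocks of $[u,v]$
has oscillation at most $h\sqrt\ell$. On this event $X^1$ is within
$h\sqrt\ell$ of $(X^1_u+X^1_v)/2$ at some division point.

Hence there is a non-random interior division point $b$ with the following
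property. If $X_b=0$ and $H=\{x^1=0\}$, then with probability at least
$q/n$ the folded path has diameter at most $R\sqrt\ell$ on $[u,v]$ and
stays at distance at least $h\sqrt\ell$ from $H$ during the first block
$I$ and the last block $I'$. Let $\mathcal E$ be the event that, in
addition, $X$ has the same sign on $I$ and $I'$. Lemma \ref{L3.2} gives
$Q_t(\mathcal E)\geqq q/2n$.

On $\mathcal E$, let $\mathcal B$ be the set of paths that hit
$\vartheta X$ in the middle thirds of both $I$ and $I'$, and do not meet
$H$ between the first and last of these hits. By \eqref{2.1}, the two
hitting measures in Lemma \ref{L2.1} have mass at least $c_0\ell/3n$ on
these thirds. The kernel there is at least a constant times $\ell^{-2}$,
and the bridge avoids $H$ with probability bounded below. So
$N(\mathcal B)\geqq j$ for some $j>0$ independent of $\ell$.

We next show that few paths in $\mathcal B$ hit $X$. Let
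$\varDelta_k=[k,k+1]\cap[0,t]$ and
$w_k=V_{\varDelta_k}(X)=V_{\varDelta_k}(\vartheta X)$. Since
$w_k\leqq C(1+\osc\varDelta_k)^4$, the third moments of the $w_k$ are
bounded. A Brownian motion started at a time $a$ before $\varDelta_k$ hits
$X$ in $\varDelta_k$ with probability at most $(2\pi a)^{-2}w_k$, and
likewise for $\vartheta X$.

Consider the paths that hit $\vartheta X$ in $\varDelta_i$ and
$\varDelta_{i'}$, which meet the two middle thirds, and hit $X$ in
$\varDelta_k$. Put $a=|k-i|\wedge|k-i'|$. If $a>\ell^{3/4}$, the Markov
property bounds their measure by $Cw_iw_{i'}w_k\ell^{-2}a^{-2}$. If
$a\leqq\ell^{3/4}$, they must travel a distance $h\sqrt\ell$ in time
$\ell^{3/4}+2$. Their measure is then at most
$C(w_i+w_{i'}+w_k)\exp(-h^2\ell^{1/4}/C)$. The sum of these bounds over
$i,i',k$ has expectation $O(\ell^{-3/4})$.

Thus, with probability at least $q/4n$ for large $\ell$, the event
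$\mathcal E$ occurs and the paths in $\mathcal B$ that avoid $X$ have
measure at least $j/2$. Given such an $X$, one of them is a trap with
probability at least $1-e^{-\rho j/2}$, and then $u\leftrightarrow v$.
Now \eqref{3.1} with $f(x)=x$ gives
\[
\ell^{-1}Q_t[(X^1_v-X^1_u)^2]
\leqq\delta(\ell/n)-2h^2\frac q{4n}(1-e^{-\rho j/2}).
\]
This is a contradiction as $\ell\to\infty$.
\end{proof}

\section{Intersections of two Wiener sausages}

In this section $d\geqq3$. We put $\psi(u)=\sqrt{1+u}$ for $d=3$,
$\psi(u)=\log(2+u)$ for $d=4$, and $\psi(u)=1$ for $d\geqq5$.

We consider a path made of two pieces of lengths $s$ and $s'$, and write
$m=s\wedge s'$ and $\varGamma=\varGamma_s$. Let $\nu$ be the restriction
of $\mu^-$ to $[0,s]$, expressed in the time $a=s-\sigma$. Let $\nu'$ be
the restriction of $\mu^+$ to $[s,s+s']$, expressed in the time
$b=\tau-s$. Up to a translation in space, each depends only on its own
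piece. By Lemma \ref{L2.1},
\[
\varGamma=\iint p_{a+b}(z'-z)\,\nu(da\,dz)\,\nu'(db\,dz').
\]
For $1\leqq\alpha\leqq m\leqq\beta$, let $\varGamma(\alpha,\beta)$ be the
part of this integral with $a,b\in(\alpha,\beta]$. We put
$D(u)=\nu([0,u]\times\R^d)$ and define $D'(u)$ likewise. Note that
$D(u)\leqq V_{[s-u,s]}$ for $u\leqq s$.

\begin{lemma}\label{L4.1}
There is a random variable $\varXi\geqq0$ such that
$Q^\lambda_{s,s'}[e^{4\rho\varXi}]\leqq C$ for $|\lambda|\leqq1$, and
\[
\varGamma\leqq\varXi+C\psi(m),\qquad
\varGamma\leqq\varGamma(\alpha,\beta)+\varXi+C\psi(\alpha)+Cm\beta^{1-d/2}.
\]
In particular,
\begin{equation}\label{4.1}
Q^\lambda_{s,s'}[e^{4\rho\varGamma}]\leqq e^{C\psi(m)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=16(\rho\vee1)$. We have $V_{[0,s]}\geqq V_{[0,s-u]}$ and
$Z_s(\lambda)\geqq Z_{s-u}(\lambda)Z_u(\lambda)$. So \eqref{2.2} gives
\[
Q^\lambda_s[\exp(\theta V_{[s-u,s]})]\leqq e^{C(1+u)}.
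\]
Summing over integer $u$, we find a constant $M$ such that
$Y=\sup_{u\leqq s}(V_{[s-u,s]}-Mu)$ satisfies
$Q^\lambda_s[e^{\theta Y}]\leqq C$. Define $Y'$ in the same way from the
initial intervals of the second piece. Put $u_0=1+(Y+Y')/M$ and
$\varXi=4(Y+Y')+2M$.

A path with $a\leqq u_0$ or $b\leqq u_0$ hits $X$ within time $u_0$ of
$s$. These paths contribute at most $Y+Y'+2Mu_0\leqq\varXi$ to
$\varGamma$.

Divide the remaining values of $a$ and $b$ into shells $(u,2u]$ with
$u=2^iu_0$, $i\geqq0$. Each shell has mass at most $3Mu$. A pair of shells
with left endpoints $u\leqq u'$ therefore contributes at most
$Cu(u')^{1-d/2}$, and only pairs with $u\leqq m$ occur. The sum over the
pairs with $u\leqq\alpha$ is at most $C\psi(\alpha)$. The sum over those
with $u'\geqq\beta/2$ is at most $Cm\beta^{1-d/2}$. This proves the second
bound, and summing over $u\leqq m$ proves the first.
\end{proof}

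The derivative of $\chi$ enters through the next lemma. It is the rate at
which traps would hit the surviving path. For $0<\eta<c_0/2$, let
$\mathcal G=\mathcal G(\alpha,\eta)$ be the event that
\[
(c_--\eta)u\leqq D(u)\leqq(c_++\eta)u\qquad\text{for all }u\in[\alpha,s],
\]
and that the same holds for $D'$ on $[\alpha,s']$.

\begin{lemma}\label{L4.2}
For each $\eta$ there are $\lambda_0,\zeta,C_\eta>0$ such that
$Q^\lambda_{s,s'}(\mathcal G^c)\leqq C_\eta e^{-\zeta\alpha}$ for
$|\lambda|\leqq\lambda_0$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\eta$. As $u\to\infty$,
\[
Q_u[e^{\pm\theta V_{[0,u]}}]
=\exp\bigl(u\{\chi(\rho)-\chi(\rho\mp\theta)\}+o(u)\bigr).
\]
Take $\theta$ small and apply the Chebyshev inequality. The event that
$V_{[0,u]}/u\notin[c_--\eta/4,c_++\eta/4]$ then has $Q_u$-probability at
most $Ce^{-u/C}$. For any event $\mathcal A$, the Schwarz inequality and
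Theorem \ref{T3.1}(1) give
$Q^\lambda_u(\mathcal A)\leqq e^{\kappa\lambda^2u}Q_u(\mathcal A)^{1/2}$.
So the same kind of bound holds under $Q^\lambda_u$ when $\lambda$ is
small.

For $u=s$ we have $D(u)=V_{[0,s]}$. For $u<s$ we have
$D(u)=V_{[s-u,s]}-\varGamma_{s-u}$, computed for the first piece alone.
Let $\mathcal A$ be the event that
$D(u)/u\notin[c_--\eta/2,c_++\eta/2]$. The preceding bound and
\eqref{4.1} give $Q^\lambda_{s-u,u}(\mathcal A)\leqq Ce^{-u/C}$. By
\eqref{2.3}, the Schwarz inequality and \eqref{4.1},
\[
Q^\lambda_s(\mathcal A)
\leqq Q^\lambda_{s-u,u}[e^{\rho\varGamma_{s-u}};\mathcal A]
\leqq Ce^{C\psi(u)-u/C}.
\]
We sum over $u=s$ and the integers $u\geqq\alpha-1$, and use the
monotonicity of $D$. The second piece is treated by time reversal.
\end{proof}

We now compare $\varGamma(\alpha,\beta)$ with a deterministic integral.
Put
\[
k(a,b)=\{2\pi(a\vee\alpha+b\vee\alpha)\}^{-d/2},\qquad
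S=\int_0^{s\wedge\beta}\!\!\int_0^{s'\wedge\beta}k(a,b)\,db\,da.
\]
Then $\varGamma(\alpha,\beta)=K-J$, where
\[
K=\iint_{a,b\in(\alpha,\beta]}k\,d\nu\,d\nu',\qquad
J=\iint_{a,b\in(\alpha,\beta]}
k\,\bigl(1-e^{-|z'-z|^2/2(a+b)}\bigr)\,d\nu\,d\nu'.
\]
The term $J\geqq0$ is the overlap lost through the motion of the particle.

\begin{lemma}\label{L4.3}
On $\mathcal G$ we have
$(c_--\eta)^2S-C\alpha^{2-d/2}\leqq K\leqq(c_++\eta)^2S$.
\end{lemma}

\begin{proof}
In each variable, $k$ is non-increasing and is constant on $[0,\alpha]$.
Integrating by parts in $a$ and then in $b$, we see that the integral of
$k$ with respect to $\nu\otimes\nu'$ over $a,b\leqq\beta$ lies between
$(c_--\eta)^2S$ and $(c_++\eta)^2S$. In the same way, the strips
$a\leqq\alpha$ and $b\leqq\alpha$ contribute at most
$C\alpha\int_0^\infty k(\alpha,b)\,db\leqq C\alpha^{2-d/2}$.
\end{proof}

\section{Large time asymptotics of the survival probability}

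Recall that $Z_t=e^{-\chi(\rho)t-A(t)}$. The following theorem contains
\eqref{1.2}, since $c_-=c_+$ wherever $\chi$ is differentiable.

\begin{thm}\label{T5.1}
Let $r,\kappa,\rho>0$ be arbitrary.

\noindent
{\rm(1)} If $d=3$ and $a_\pm=4(2\pi)^{-3/2}\rho c_\pm^2$, then
\[
a_-\leqq\liminf_{t\to\infty}\frac{A(t)}{\sqrt t}
\leqq\limsup_{t\to\infty}\frac{A(t)}{\sqrt t}\leqq a_+.
\]
{\rm(2)} If $d=4$, then
\[
\frac{\rho c_-^2}{4\pi^2}\leqq\liminf_{t\to\infty}\frac{A(t)}{\log t}
\leqq\limsup_{t\to\infty}\frac{A(t)}{\log t}\leqq\frac{\rho c_+^2}{4\pi^2}.
\]
{\rm(3)} If $d\geqq5$, then $A(t)$ increases to a finite limit.
\end{thm}

For the proof we put
\[
R(s,s')=A(s)+A(s')-A(s+s')=\log Q^0_{s,s'}[e^{\rho\varGamma}].
\]
Since $A(t)/t\to0$, we have
\begin{equation}\label{5.1}
A(t)=\sum_{k=0}^\infty2^{-k-1}R(2^kt,2^kt).
\end{equation}
In particular, \eqref{4.1} gives $A(t)\leqq C\psi(t)$ for $d\geqq3$.

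For $d=3$ we need the following estimate, whose last part is used in
Section 6. Put $\omega=\sqrt s+\sqrt{s'}-\sqrt{s+s'}$, so that
$0<\omega\leqq\sqrt m$. Let $\mathcal D$ be the event
\[
(\nu\otimes\nu')\{a\leqq m,\ b\leqq m,\ |z'-z|\geqq\sqrt m\}
\geqq c_0^2m^2/8,
\]
and let $\theta_0=(1-e^{-1/4})(4\pi)^{-3/2}/16$.

\begin{prop}\label{P5.2}
Let $d=3$. For each $\gamma>0$ there are $\lambda_0,m_0>0$ such that, for
$m\geqq m_0$ and $|\lambda|\leqq\lambda_0$,
\begin{gather}
a_-\omega-\gamma\sqrt m\leqq R(s,s')\leqq a_+\omega+\gamma\sqrt m,
\label{5.2}\\
Q^\lambda_{s,s'}[e^{\rho\varGamma};\mathcal D\cup\mathcal G^c]
\leqq\exp\{a_+\omega+(\gamma-\rho\theta_0c_0^2)\sqrt m\}.
\label{5.3}
\end{gather}
Here $\mathcal G=\mathcal G(\varepsilon m,\eta)$, with
$\varepsilon\in(0,1)$ and $\eta\in(0,c_0/2)$ depending on $\gamma$.
\end{prop}

\begin{proof}
Take $\alpha=\varepsilon m$ and $\beta=m/\varepsilon$. The integral of
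$\{2\pi(a+b)\}^{-3/2}$ over $[0,s]\times[0,s']$ is $4(2\pi)^{-3/2}\omega$.
It differs from $S$ by at most $C\sqrt{\varepsilon m}$. We take
$\varepsilon$ and $\eta$ small, and then $m$ large. By Lemmas \ref{L4.1}
and \ref{L4.3}, on $\mathcal G$,
\begin{equation}\label{5.4}
a_-\omega-\frac\gamma2\sqrt m-\rho J\leqq\rho\varGamma
\leqq a_+\omega+\frac\gamma2\sqrt m-\rho J+\rho\varXi.
\end{equation}
By \eqref{4.1}, Lemma \ref{L4.2} and the Schwarz inequality,
$Q^\lambda_{s,s'}[e^{\rho\varGamma};\mathcal G^c]$ is exponentially small
in $m$ when $\lambda$ is small. This proves the upper bound in
\eqref{5.2}.

On $\mathcal G$ the pairs with $a,b\leqq m$ and $a\wedge b\leqq\alpha$
have mass at most $C\varepsilon m^2$. So on $\mathcal D\cap\mathcal G$,
for small $\varepsilon$, a mass of at least $c_0^2m^2/16$ has
$a,b\in(\alpha,m]$ and $|z'-z|\geqq\sqrt m$. There the integrand of $J$ is
at least $(4\pi m)^{-3/2}(1-e^{-1/4})$. Hence
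$J\geqq\theta_0c_0^2\sqrt m$, and \eqref{5.3} follows.

For the lower bound let $\delta>0$. By Theorem \ref{T3.1}(2) and time
reversal, with $Q^0_{s,s'}$-probability bounded below, the path stays
within $\delta\sqrt m$ of $X_s$ at all times within $\beta$ of $s$. For
large $m$ the probability remains bounded below after intersection with
$\mathcal G$. On the intersection $|z'-z|\leqq3\delta\sqrt m$ in the
integral $J$, so that
\[
J\leqq\frac{9\delta^2}{4\varepsilon}K
\leqq\frac{C\delta^2}\varepsilon\sqrt m.
\]
Taking $\delta$ small in \eqref{5.4} gives the lower bound in \eqref{5.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
(1) For $s=s'=t$ we have $\omega=(2-\sqrt2)\sqrt t$. Also
$\sum_k2^{-k-1}2^{k/2}=(2-\sqrt2)^{-1}$. So the assertion follows from
\eqref{5.1} and \eqref{5.2}.

(2) Take $s=s'=m=\beta$ and $\alpha=(\log m)^2$. Then
$S\sim(2\pi)^{-2}\log m$. By \eqref{4.1} and Lemma \ref{L4.2} we have
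$Q^0_{m,m}[e^{\rho\varGamma};\mathcal G^c]\to0$. Lemmas \ref{L4.1} and
\ref{L4.3} therefore give
\[
R(m,m)\leqq\rho(c_++\eta)^2S+o(\log m).
\]
In the other direction, the Jensen inequality gives
$R(m,m)\geqq\rho Q^0_{m,m}[K-J;\mathcal G]$. Consider the pairs in $J$
with $2^j<a\vee b\leqq2^{j+1}$. On $\mathcal G$ they have mass at most
$C4^j$, and $k\leqq C4^{-j}$ for them. Their contribution to $J$ is thus
at most
\[
C\min\{1,\,2^{-j}(r+O_j)^2\},
\]
where $O_j$ is the oscillation of the path over the times within $2^{j+1}$
of $s$. By Theorem \ref{T3.1}(3), the expectation of this quantity tends
to $0$ as $j\to\infty$, uniformly in $m\geqq2^j$. Hence
$Q^0_{m,m}[J;\mathcal G]=o(\log m)$, and
\[
R(m,m)\geqq\rho(c_--\eta)^2S-o(\log m).
\]
Since $\eta$ is arbitrary, \eqref{5.1} proves the assertion.

(3) We already know that $A$ is bounded. Let $g_s$ be the probability of
surviving for a time $s$, given the initial positions of the traps
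relative to the particle. The free system seen from the particle is
stationary and reversible, so $Z_{s+s'}=E[g_sg_{s'}]$. The Schwarz
inequality shows that $-\log Z_t$ is concave. Thus $A$ is concave and
non-negative on $(0,\infty)$, and hence non-decreasing.
\end{proof}

\begin{remark}
The proof of Lemma \ref{L4.1} gives
$Q^0_{s,s'}[e^\varGamma]\leqq e^{C\psi(m)}$ with $C$ independent of
$\rho\leqq1$. The Jensen inequality and \eqref{5.1} then give
$A(t)\leqq C\rho\psi(t)$. Letting $\rho\to0$ and then $t\to\infty$, we
obtain $\chi(\rho)/\rho\to(1+\kappa)c_0$. By concavity $c_\pm$ have the
same limit. For $d=3$ it follows that
\[
a_\pm/\rho\to4\sqrt{2\pi}\,r^2(1+\kappa)^2.
\]
The Smoluchowski approximation has $(1+\kappa)^{1/2}$ in place of
$(1+\kappa)^2$. At low density it thus gives the correct rate but not the
correct second term.
\end{remark}

\section{The critical drift}

We define the critical value by
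$\lambda_c=\sup\{\lambda\geqq0:\varLambda(\lambda)=0\}$. The corresponding
drift is $\kappa\lambda_c$. For $d=3$ we call $\rho$ \emph{exceptional} if
\[
4(2\pi)^{-3/2}(c_+^2-c_-^2)>\theta_0c_0^2/2.
\]
Since $\chi'$ is monotone, \eqref{2.5} shows that there are only finitely
many exceptional densities. There are none when $\kappa$ is smaller than
an absolute constant.

\begin{thm}\label{T6.1}
In every dimension $\lambda_c<\infty$, and for $\lambda>\lambda_c$ there
is $v>0$ such that $Q^\lambda_t(X^1_t\geqq vt)\to1$.

\noindent
{\rm(1)} If $d\leqq2$, then $\lambda_c>0$, and $X^1_t/t\to0$ in
$Q^\lambda_t$-probability for $0<\lambda<\lambda_c$.

\noindent
{\rm(2)} If $d=3$ and $\rho$ is not exceptional, then $\lambda_c>0$. For
each $0<\lambda<\lambda_c$ there are $C_1,C_2>0$ such that
\[
\lim_{t\to\infty}
Q^\lambda_t\bigl(C_1\sqrt t\leqq X^1_t\leqq C_2\sqrt t\bigr)=1.
\]
{\rm(3)} If $d\geqq4$, then $\lambda_c=0$.
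\end{thm}

We need a lower and an upper bound for $G_t(\lambda)$.

\begin{lemma}\label{L6.2}
If $d\geqq3$ and $t\geqq1$, then
$\log G_t(\lambda)\geqq\lambda^2t/(C\psi(t))$.
\end{lemma}

\begin{proof}
By the Jensen inequality, \eqref{2.3} and \eqref{4.1},
\[
\exp(\rho Q_t[\varGamma_s])\leqq Q_t[e^{\rho\varGamma_s}]
\leqq Q^0_{s,t-s}[e^{2\rho\varGamma_s}]\leqq e^{C\psi(t)}.
\]
Let $g(s)=(sx/t,0,\dots,0)$. Using the Cameron--Martin formula, shift $X$
by $g$ in $Z_t(\lambda)$ and by $-g$ in $Z_t(-\lambda)$. These two
quantities are equal, so the Schwarz inequality gives
\[
Z_t(\lambda)\geqq e^{\lambda x-x^2/2\kappa t}\,
E\Bigl[\exp\Bigl(-\frac\rho2\{V_{[0,t]}(X+g)+V_{[0,t]}(X-g)\}\Bigr)\Bigr].
\]
Lemma \ref{L2.2} and the Jensen inequality under $Q_t$ now yield
\[
\log G_t(\lambda)\geqq\lambda x-\frac{x^2}{2\kappa t}
-\frac{\rho x^2}{2t^2}\int_0^tQ_t[\varGamma_s]\,ds
\geqq\lambda x-\frac{Cx^2\psi(t)}t.
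\]
It remains to optimize in $x$.
\end{proof}

\begin{prop}\label{P6.3}
Let $d=3$ and suppose that $\rho$ is not exceptional. There is
$\lambda_1>0$ such that $G_t(\lambda)\leqq4e^{12\lambda\sqrt t}$ for all
$t>0$ and $0\leqq\lambda\leqq\lambda_1$.
\end{prop}

\begin{proof}
Put $\gamma=\rho\theta_0c_0^2/8$, so that $a_+-a_-\leqq4\gamma$. Take
$\lambda_0$ and $m_0$ from Proposition \ref{P5.2}. We increase $m_0$ so
that
\begin{equation}\label{6.1}
48\sum_{j=0}^\infty\exp\bigl(-\gamma\sqrt{2^jm_0}\bigr)\leqq2.
\end{equation}
Let $t=s+s'$, $m\geqq m_0$ and $|\lambda|\leqq\lambda_0$. By \eqref{2.3},
the lower bound in \eqref{5.2}, and \eqref{5.3},
\begin{equation}\label{6.2}
Q_t\bigl[e^{\lambda X^1_t};\mathcal D\cup\mathcal G^c\bigr]
\leqq e^{-2\gamma\sqrt m}\,G_s(\lambda)G_{s'}(\lambda).
\end{equation}
We show that a large displacement forces the event in \eqref{6.2} for one
of a few cuts.

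Let $t>2m_0$, and put $m_j=2^{-j}t$ for $1\leqq j\leqq n$, where
$m_0\leqq m_n<2m_0$. Call a ball $B$ of radius $\sqrt{m_j}$ a
\emph{left ball of level $j$} if
\[
\mu^-([0,m_j]\times B^c)\leqq c_0m_j/4.
\]
Define right balls in the same way, using $\mu^+$ on $[t-m_j,t]$. We
consider three kinds of events.

(i) There is no left ball of level $j$. Cut at $s=m_j$. On $\mathcal G$ we
have $D'(m_j)\geqq c_0m_j/2$. For each $z'$, a $\nu$-mass of more than
$c_0m_j/4$ lies at distance at least $\sqrt{m_j}$ from $z'$. So this event
is contained in $\mathcal D\cup\mathcal G^c$.

(ii) There is no right ball of level $j$. The same conclusion holds for
the cut at $s=t-m_j$.

(iii) Some left ball and some right ball of level $1$ have centres at
distance at least $3\sqrt{m_1}$. By \eqref{2.1}, each carries a mass of at
least $3c_0m_1/4$. So this event is contained in $\mathcal D$ for the cut
at $s=t/2$.

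Suppose that none of these events occurs, and choose left balls
$B_1,\dots,B_n$. By \eqref{2.1}, the measure $\mu^-$ has mass at least
$c_0m_{j+1}$ on the times $[0,m_{j+1}]$. At most a quarter of this amount
lies outside $B_{j+1}$, and at most half of it lies outside $B_j$. Hence
$B_j$ meets $B_{j+1}$. Moreover, $B_n$ contains a point within $r$ of
$X_u$ for some $u\leqq m_n$. The right balls form a similar chain. Since
$4\sum_j\sqrt{m_j}+3\sqrt{m_1}\leqq12\sqrt t$, we obtain
\[
|X_t|\leqq12\sqrt t+2r+\osc[0,m_n]+\osc[t-m_n,t].
\]

Choose $\lambda_1\leqq\lambda_0\wedge(\gamma/12)$ so small that
$e^{\kappa\lambda_1^2m_0}\leqq4$ and
\[
Q_t\bigl[\exp\{\lambda_1(2r+\osc[0,m_n]+\osc[t-m_n,t])\}\bigr]\leqq2.
\]
By \eqref{3.2} this choice can be made independently of $t$. For
$0\leqq\lambda\leqq\lambda_1$, we deduce from \eqref{6.2} that
\[
G_t(\lambda)\leqq2e^{12\lambda\sqrt t}
+3\sum_{j=1}^ne^{-2\gamma\sqrt{m_j}}\,G_{m_j}(\lambda)G_{t-m_j}(\lambda).
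\]
The assertion holds for $t\leqq2m_0$ by Theorem \ref{T3.1}(1). If it holds
up to time $t-m_0$, then the right hand side is at most
\[
e^{12\lambda\sqrt t}
\Bigl(2+48\sum_{j=1}^ne^{-(2\gamma-12\lambda)\sqrt{m_j}}\Bigr)
\leqq4e^{12\lambda\sqrt t}
\]
by \eqref{6.1}. Induction in steps of length $m_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6.1}]
For $0<\lambda<\lambda'$ and every $x\in\R$, the Chebyshev inequality and
$G_t\geqq1$ give
\begin{equation}\label{6.3}
Q^\lambda_t(X^1_t\leqq x)\leqq\frac{e^{\lambda x}}{G_t(\lambda)},\qquad
Q^\lambda_t(X^1_t\geqq x)\leqq e^{-(\lambda'-\lambda)x}G_t(\lambda').
\end{equation}
If $\lambda>\lambda_c$, the first bound shows that we may take any
$v<\varLambda(\lambda)/\lambda$. If $0<\lambda<\lambda_c$, the two bounds
show that $X^1_t/t\to0$.

Divide $[0,t]$ into intervals of length at most $(1+\kappa\lambda)^{-1}$.
This shows that a Brownian particle with drift $\kappa\lambda$ has
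$E[V_{[0,t]}]\leqq C(1+\lambda)(1+t)$. The Cameron--Martin formula and the
Jensen inequality then give
$\varLambda(\lambda)\geqq\kappa\lambda^2/2-C(1+\lambda)$. Hence
$\lambda_c<\infty$.

(1) Let $v_0$ be the volume of a $(d-1)$-dimensional ball of radius $r$,
with $v_0=1$ for $d=1$. Slicing the sausage perpendicularly to the first
axis, we obtain
\[
V_{[0,t]}(x)\geqq v_0E|x^1(t)-x^1(0)-B^1(t)|\geqq v_0|x^1(t)-x^1(0)|.
\]
So $Z_t(\lambda)\leqq1$ for $0\leqq\lambda\leqq\rho v_0$. Since $\chi=0$,
it follows that $\lambda_c\geqq\rho v_0$.

(2) Proposition \ref{P6.3} gives $\lambda_c\geqq\lambda_1>0$. Let
$0<\lambda<\lambda'<\lambda_c$. Since $\varLambda(\lambda')=0$, formula
\eqref{2.4} gives $\log G_t(\lambda')\leqq A(t)\leqq C\sqrt t$ for
$t\geqq1$. Lemma \ref{L6.2} gives
$\log G_t(\lambda)\geqq\lambda^2\sqrt t/C$. The assertion follows from
\eqref{6.3}.

(3) By \eqref{2.4}, Lemma \ref{L6.2} and $A(t)\leqq C\psi(t)$, for every
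$t\geqq1$,
\[
\varLambda(\lambda)\geqq\frac{\lambda^2}{C\psi(t)}-\frac{C\psi(t)}t.
\]
For $d\geqq4$ we have $\psi(t)^2/t\to0$. So the right hand side is
positive for large $t$ whenever $\lambda\neq0$.
\end{proof}

\begin{remark}
We have not decided whether $\chi$ is differentiable at every density.
If it is, then \eqref{1.2} holds for all $\rho$, and there are no
exceptional densities in Theorem \ref{T6.1}. We have also not determined
the value of $\lambda_c$ for $d=3$, nor the behaviour at
$\lambda=\lambda_c$.
\end{remark}

\end{document}
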